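# On the Obstruction to Transforming Away Einstein's Pseudo-Tensor

Claude

*Autonomous unpublished manuscript*

**Summary.** – It is proved that a generic solution of the vacuum field equations has no region, however small, in which a choice of coordinates annuls Einstein's energy-momentum pseudo-tensor. The exceptional solutions depend on functions of at most two variables, instead of three, and this bound is attained. The tensorial part of the pseudo-tensor, whose vanishing is a premise of the asserted clash between the Freud and the Bianchi identities, is therefore generically non-zero for every flat background.

&nbsp;

Yilmaz [1] has maintained that Freud's identity [2] and the contracted Bianchi identity overdetermine general relativity. One of his premises is that Einstein's pseudo-tensor has no tensorial part. Antoci [3] defined such a part by means of a flat background metric and showed that, once the background is given, the physical metric can be chosen so that this part is not zero. Since the background is arbitrary, the premise might still be rescued by fitting the background to the metric. The present paper shows that in general this cannot be done, even locally and even in empty space.

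The question amounts to asking whether the pseudo-tensor can be transformed away throughout an open set. Schrödinger [4] achieved this outside a spherical mass, and Gürses and Gürsey [5] for the Kerr–Schild metrics with a geodesic congruence. Einstein [6] considered the possibility that it might always be feasible, and rejected it. His argument [7] uses the flux of the stresses through a surface enclosing one of two bodies held at rest by a rod, and does not apply to a small empty region referred to arbitrary coordinates.

More recently Beltrán Jiménez, Heisenberg and Koivisto [8] have based a definition of energy on a "canonical frame", a flat torsion-free connection for which the pseudo-tensor vanishes, and have stated that such a frame always exists. Its absence was later noticed in cosmology [9], within a homogeneous and isotropic ansatz for the connection. No assumption of symmetry, of smallness or of asymptotic behaviour will be made here.

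Metrics are four-dimensional and Lorentzian, and metrics and charts are of class $C^\infty$. Boldface denotes densities, so that ${\bf g}^{ik}=(-g)^{1/2}g^{ik}$. In the conventions of ref. [3] the pseudo-tensor is

$${\bf u}^i{}_k=\tfrac12\left(\delta^i_k{\bf L}-\boldsymbol\tau^i{}_k\right),\qquad 
{\bf L}={\bf g}^{ik}\left(\Gamma^b_{ak}\Gamma^a_{ib}-\Gamma^b_{ab}\Gamma^a_{ik}\right),\tag{1}$$

where

$$\boldsymbol\tau^i{}_k=\left(-\Gamma^i_{pq}+\tfrac12\delta^i_q\Gamma^a_{pa}+\tfrac12\delta^i_p\Gamma^a_{qa}\right){\bf g}^{pq}{}_{,k},\qquad \boldsymbol\tau^i{}_i=2{\bf L}.\tag{2}$$

Hence ${\bf u}^i{}_k=0$ if and only if $\boldsymbol\tau^i{}_k=0$. A chart in which this holds identically will be called *canonical*. Given a flat background with connection $\Sigma^i_{km}$, one writes [10]

$$\Gamma^i_{km}=\Sigma^i_{km}+\Delta^i_{km}.\tag{3}$$

The tensorial part ${\bf t}^i{}_k$ of ref. [3] is obtained by expressing ${\bf u}^i{}_k$ through the $\Gamma$'s and replacing them with the $\Delta$'s. It coincides with ${\bf u}^i{}_k$ in the charts where $\Sigma^i_{km}=0$. Therefore some background gives ${\bf t}^i{}_k=0$ near a point exactly when a canonical chart exists there. The same is true of the frame of ref. [8].

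We shall call Einstein metrics the solutions of $E_{pq}\equiv R_{pq}-\lambda g_{pq}=0$, with $\lambda$ a fixed real constant. At a point, and in an orthonormal frame, let $w_r$ be the list of the real components of the Weyl spinor and of its totally symmetrized covariant derivatives up to order $r$. Their number is

$$d_r=\sum_{j=0}^r2(j+1)(j+5)=\tfrac13(r+1)(r+2)(2r+15).\tag{4}$$

Two known facts will be used. First, $w_r$ determines the Taylor expansion of the metric to order $r+2$ in normal coordinates, and it is subject to no constraint [11,12]. Second, every finite Taylor expansion compatible with the field equations belongs to an analytic solution [13]. Thus every point of $\mathbb R^{d_r}$ is the $w_r$ of an analytic Einstein metric.

Let $\mathcal C_r\subset\mathbb R^{d_r}$ be the smallest algebraic set containing the values of $w_r$, in all frames, at all points of Einstein spaces that are covered by a canonical chart. We shall prove three statements.

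**(A)** *For each $\lambda$ there is a constant $C$ such that, for all $r$,*

$$\dim\mathcal C_r\le C(r+1)^2 .\tag{5}$$

*The exponent cannot be lowered: for $\lambda=0$ one has $\dim \mathcal C_r\ge(r+1)(r+2)$.*

**(B)** *There is a polynomial curvature invariant, not identically zero on Einstein metrics, that vanishes wherever an Einstein metric has a canonical chart. Moreover, every Einstein metric agrees at a given point, to any prescribed order, with a local analytic Einstein metric that has no canonical chart on any open subset.*

**(C)** *Let no field equations be imposed. On any four-manifold, the Lorentzian metrics that have no canonical chart on any open subset contain a set that is open and dense in the Whitney $C^\infty$ topology.*

The number of Taylor coefficients of a function of $m$ variables grows like $r^m$, so (4) and (5) give the precise meaning of the count announced in the Summary. It would not be enough to remark that ${\bf u}^i{}_k=0$ imposes sixteen equations on four coordinate functions, for we shall see that (5) fails in signature $(2,2)$.

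We begin with the algebra at a point where $g_{ik}=\eta_{ik}$; indices are moved with $\eta$. For symmetric tensors we put

$$\hat\phi=\phi-\tfrac12\eta\,\mathrm{tr}\,\phi,\qquad 
\langle\phi,\psi\rangle=\phi_{pq}\psi^{pq}-\tfrac12\,\mathrm{tr}\,\phi\;\mathrm{tr}\,\psi .\tag{6}$$

The forty first derivatives form an array $A$ of four symmetric tensors, $A_k{}^{pq}={\bf g}^{pq}{}_{,k}$, and $g_{pq,k}=-(\hat A_k)_{pq}$. The bracket in (2) equals $\tfrac12(A_p{}^i{}_q+A_q{}^i{}_p-\hat A^i{}_{pq})$, so that

$$\tau(A)^i{}_k=A_p{}^i{}_q\,A_k{}^{pq}-\tfrac12\langle A^i,A_k\rangle .\tag{7}$$

From now on $A$ may be complex. We write $A_e=e^kA_k$, and $\zeta\otimes\phi$ for the array $\zeta_k\phi^{pq}$.

For a real null vector $\zeta\neq0$, let $S(\zeta)$ be the six-dimensional complex space of the symmetric tensors with $\phi\zeta=0$. Choose a real null $n$ with $n\cdot\zeta\ne0$, and call the plane orthogonal to $\zeta$ and $n$ the screen. Every $\phi\in S(\zeta)$ is uniquely of the form

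$$\phi=\phi_\perp+\zeta y+y\zeta+c\,\zeta\zeta ,\tag{8}$$

with $\phi_\perp$ and $y$ in the screen. Then $\langle\phi,\phi\rangle$ is the square of the trace-free part of $\phi_\perp$. Let $S_0(\zeta)$ be the subspace on which this trace-free part vanishes. It is the radical of $\langle\,,\rangle$ on $S(\zeta)$, and so does not depend on $n$. Eq. (7) gives

$$\tau(\zeta\otimes\phi)^i{}_k=-\tfrac12\langle\phi,\phi\rangle\,\zeta^i\zeta_k ,\tag{9}$$

which is the familiar energy flux of a short wave [14]. The screen is definite. Hence, for *real* $\phi\in S(\zeta)$, the expression (9) vanishes only if $\phi\in S_0(\zeta)$.

Suppose that $\tau$ vanishes both at $A$ and at $A+\zeta\otimes\phi$, with $\phi\in S(\zeta)$. Contract the lower index of (7) with a vector $e$ orthogonal to $\zeta$ and subtract the two equations. The result is

$$\phi A_e\zeta=\tfrac12\langle\phi,A_e\rangle\,\zeta\qquad\hbox{for all }e\perp\zeta .\tag{10}$$

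We denote by $W(A,\zeta)$ the linear space of the $\phi\in S(\zeta)$ that satisfy (10). The whole argument rests on the following fact.

**Lemma.** *Let $Z\subset\mathbb C^{40}$ be an irreducible algebraic set on which $\tau=0$. Assume that it is invariant under the connected Lorentz group and that its real points are Zariski dense in it. Then, for every real null $\zeta\ne0$, the projection of $Z$ along the subspace $\zeta\otimes S(\zeta)$ has a finite generic fibre.*

Assume the contrary for one $\zeta$, hence by invariance for all. The closure of the union of the complex multiples of $Z$ satisfies the same hypotheses and also has generic fibres of positive dimension. We may therefore suppose that $Z$ is a cone. No fibre has a smaller dimension than the generic one, so:

$(*)$ for every $A\in Z$ and every real null $\zeta\neq 0$, the $\phi\in S(\zeta)$ with $A+\zeta\otimes\phi\in Z$ form an algebraic set of positive dimension, contained in $W(A,\zeta)$.

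Fix a real null $n$. By $(*)$ at $A=0$, the cone $Z$ contains some $n\otimes\phi$ with $0\ne\phi\in S(n)$. This $\phi$ is not a multiple of $\eta$, so there is a real null $\ell$ with $n\cdot\ell=1$ and $\phi(\ell,\ell)\ne0$. Apply the boost $n\to sn$, $\ell\to\ell/s$, divide by $s^3\phi(\ell,\ell)$, and let $s\to\infty$. It follows that $n\otimes nn\in Z$.

If $A=n\otimes nn$ and $n\cdot\zeta\ne0$, eq. (10) reads

$$(n\cdot\zeta)\,\phi n=\tfrac12\phi(n,n)\,\zeta .$$

Contraction with $n$ gives $\phi(n,n)=0$, and then $\phi n=0$. By $(*)$ with $\zeta=\ell$, therefore, $Z$ contains a point

$$A^\star=n\otimes nn+\ell\otimes B,\qquad B\ne0,\quad Bn=B\ell=0 .\tag{11}$$

Now choose a real null $\zeta$ with $n\cdot\zeta\ne0$ and $B\zeta\ne0$. The vectors $n,\ell,\zeta$ are independent, so $n\cdot e$ and $\ell\cdot e$ take arbitrary values as $e$ ranges over $\zeta^\perp$. For $\phi\in W(A^\star,\zeta)$, eq. (10) thus splits into $\phi n=0$ and $\phi B\zeta=\tfrac12\langle\phi,B\rangle\zeta$. Contracting the second equation with $n$, we get $\langle\phi,B\rangle=0$ and hence $\phi B\zeta=0$.

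The vector $B\zeta$ is non-zero and orthogonal to $n$ and $\ell$, so $n,\zeta,B\zeta$ are independent. Since $\phi$ annihilates all three, it is a multiple of $ff$, where $f$ spans their orthogonal complement. By (8), a non-zero element of $S_0(\zeta)$ that annihilates $n$ is a multiple of the screen metric and has rank two. Consequently

$$\dim W(A,\zeta)\le1,\qquad W(A,\zeta)\cap S_0(\zeta)=0\tag{12}$$

at $A=A^\star$.

With $\zeta$ fixed, the conditions (12) are Zariski open in $A$. They hold, then, at some *real* point $A$ of $Z$. There $(*)$ forces $W(A,\zeta)$ to be a line, spanned by a real $\phi$, and forces $A+s\,\zeta\otimes\phi$ to lie in $Z$ for every $s$. The coefficient of $s^2$ in $\tau(A+s\,\zeta\otimes\phi)=0$ is (9). Hence $\phi\in S_0(\zeta)$, which contradicts (12). The Lemma is proved.

The signature is essential in the last step. In signature $(2,2)$, eq. (7) vanishes whenever all the $A_k$ lie in the symmetric square of one totally null plane. This is the case for the half-flat metrics in Plebański's second form [15], which depend on functions of three variables.

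We pass now to the differential equations. The difficulty is that a canonical chart may be as degenerate as one likes, so that no rank condition can be assumed. It is met by decomposing the set of all solutions into finitely many irreducible families.

Let $\mathcal X$ be the set of the Taylor series, at the origin, of the metrics that satisfy ${\bf u}^i{}_k=0$ near the origin. In the proof of (A) the equations $E_{pq}=0$ are imposed as well. Let $\mathcal R$ be the ring of real polynomials in the $g_{pq}$, their derivatives of all orders, and $1/\det g$. The elements of $\mathcal R$ that vanish on $\mathcal X$ form a radical ideal. This ideal is closed under total differentiation, because the origin can be translated. By the Ritt–Raudenbush theorem [16], such an ideal is an irredundant intersection of finitely many prime ideals, each closed under differentiation.

Let $\mathfrak p$ be one of these primes, and $\mathcal X_{\mathfrak p}$ the part of $\mathcal X$ on which it vanishes. These parts cover $\mathcal X$, so it suffices to estimate each of them. Moreover $\mathfrak p$ is the whole ideal of $\mathcal X_{\mathfrak p}$. Indeed, suppose that $f$ vanishes on $\mathcal X_{\mathfrak p}$, and take $b\notin\mathfrak p$ lying in all the other primes. Then $fb$ vanishes on $\mathcal X$, whence $f\in\mathfrak p$.

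Linear changes of coordinates permute the primes. Those of positive determinant form a connected Lie group, which has no proper subgroup of finite index, so they preserve $\mathfrak p$. Since they are Zariski dense among all linear changes, every linear change preserves $\mathfrak p$.

Let $Y$ be the complex Zariski closure of the set of the pairs $(g_{pq},g_{pq,k})$ that occur in $\mathcal X_{\mathfrak p}$. Its ideal is generated by finitely many $f_\alpha\in\mathfrak p$ of order at most one. Let $Z$ be the closure of the set of the real arrays $A$ that occur with $g=\eta$. It is invariant under the full Lorentz group, hence under $O(4,\mathbb C)$. Every Lorentzian form can be brought to $\eta$ by a linear change, so $Y=GL(4,\mathbb C)\cdot(\{\eta\}\times Z)$. Thus $Y$ is a locally trivial bundle over the non-degenerate forms, with fibre $Z$.

Every irreducible component of $Z$ satisfies the hypotheses of the Lemma. In characteristic zero, a map with finite generic fibre has an injective differential at a generic point. Fixing a real null $\zeta$, we can therefore choose a smooth point $A$ of $Z$ whose tangent space meets $\zeta\otimes S(\zeta)$ only in zero. Consider the symbols

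$$\sigma_\alpha(\zeta)h=\frac{\partial f_\alpha}{\partial g_{pq,k}}\,\zeta_kh_{pq}.\tag{13}$$

If they all vanish at $(\eta,A)$ for some $h$, the variation $\delta g_{pq}=0$, $\delta g_{pq,k}=\zeta_kh_{pq}$ is tangent to $Y$. This means that $\zeta\otimes\hat h$ is tangent to $Z$. Hence, at the chosen $(\eta,A,\zeta)$,

$$\sigma_\alpha(\zeta)h=0\ \hbox{ for all }\alpha,\quad \hat h\zeta=0\qquad\Longrightarrow\qquad h=0 .\tag{14}$$

To turn (14) into a count, let $\mathbb K$ be the field of fractions of $\mathcal R/\mathfrak p$. Let $D$ be the ring of the linear differential operators with coefficients in $\mathbb K$, and $D_j$ the space of those of order at most $j$. The linearization $f'$ of any $f\in\mathcal R$ acts on the ten $h_{pq}$ and is thus an element of $D^{10}$. One has $(\partial_af)'=\partial_af'$, so the $f'$ with $f\in\mathfrak p$ span a left $D$-submodule $U$. The quotient

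$$M=D^{10}/U$$

is the space of the Kähler differentials of $\mathbb K$ over $\mathbb R$. Accordingly, for finitely many elements of $\mathcal R$, the number that are algebraically independent on $\mathcal X_{\mathfrak p}$ equals the dimension over $\mathbb K$ of the span of their linearizations in $M$ [17].

Let $M_j$ be the image of $D_j^{10}$ in $M$. The graded module ${\rm gr}\,M=\bigoplus_j M_j/M_{j-1}$ is the quotient of $\mathbb K[\zeta]^{10}$ by the principal symbols of the elements of $U$.

Statement (C) follows at once. The condition $\hat h\zeta=0$ defines a space of dimension six, so by (14) six of the rows $\sigma_\alpha$ are independent at the chosen point. One of their minors is then non-zero on $Y$, and these rows are independent over $\mathbb K[\zeta]$. They generate a free submodule with generators of degree one, whence

$$\dim_{\mathbb K}M_r\le10\binom{r+4}{4}-6\binom{r+3}{4}.\tag{15}$$

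The first term is the dimension of the space of all $r$-jets of metrics at a point. The changes of coordinates that fix the point act on these jets through a group of dimension $4\binom{r+5}{4}-4$. Therefore the $r$-jets, in an arbitrary chart, of the metrics that possess a canonical chart lie in an invariant semialgebraic set of codimension at least

$$6\binom{r+3}{4}-4\binom{r+5}{4}+4 .\tag{16}$$

For $r=18$ this number is $494$. The closure of the set has the same dimension and is a finite union of submanifolds of codimension greater than four. By Thom's transversality theorem [18], the metrics whose 18-jet avoids it at every point of the manifold are dense. They form an open set because the set avoided is closed. This proves (C).

Such a count says nothing about Einstein metrics, which have infinite codimension themselves. For them we must separate the curvature from the freedom of the chart. Put $Q(\zeta)=g^{pq}\zeta_p\zeta_q$. Up to a constant factor, the symbol of $E'_{pq}$ is

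$$Q(\zeta)\,h_{pq}-\zeta_p(\hat h\zeta)_q-\zeta_q(\hat h\zeta)_p .\tag{17}$$

For null $\zeta$ its kernel is given by $\hat h\zeta=0$. By (14), the rows (13) and (17) together have rank ten at the chosen $(\eta,A,\zeta)$. Let $\mu(\zeta)$ be a minor of order ten that does not vanish there. By Cramer's rule, $\mu$ annihilates ${\rm gr}\,M$.

*The polynomial $\mu$ is not divisible by $Q$ in $\mathbb K[\zeta]$.* To see this, divide $\mu$ by $Q$ as polynomials in $\zeta_1$. Only powers of $g^{11}$ appear as denominators, and $g^{11}\neq0$ at $\eta$. At the chosen point $Q=0$ and $\mu\ne0$, so the remainder does not vanish identically on $Y$. Since $Q$ has rank four, it is irreducible, and so $Q$ and $\mu$ are coprime.

Let $G$ be the operator $v\mapsto\mathcal L_vg$, and let

$$\mathcal N=\{P\in D^{10}:PG=0\}$$

be the module of the gauge-invariant operators. The module $\mathcal E$ generated by the $E'_{pq}$ lies in $U$. It lies also in $\mathcal N$, because $E'Gv=\mathcal L_vE$ has its coefficients in $\mathfrak p$.

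Let $\mathcal F$ be the module generated by the four de Donder operators $F_qh=\nabla^p\hat h_{pq}$. The operator $FG$ has principal symbol $Q\,g_{qa}$, so $JFG=0$ with $J\in D^4$ implies $J=0$. If an element of $\mathcal N$ is written as $P_0+JF$ with $P_0\in\mathcal E$, then composition with $G$ shows that $J=0$. Thus

$$\mathcal N\cap(\mathcal E+\mathcal F)=\mathcal E .\tag{18}$$

It follows that $\mathcal N/\mathcal E$ embeds in $H=D^{10}/(\mathcal E+\mathcal F)$. We filter $H$ by order, as we did $M$. By (17), $Q$ annihilates ${\rm gr}\,H$.

Now let $N$ be the image of $\mathcal N$ in $M$. It is at once a submodule of $M$ and a quotient of a submodule of $H$, and it therefore carries two filtrations. The first is $N_j=N\cap M_j$; its graded module is annihilated by $\mu$. The second, $\tilde N_j$, is the image of $(\mathcal N/\mathcal E)\cap H_j$; its graded module is annihilated by $Q$.

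Both graded modules are finitely generated, since $\mathbb K[\zeta]$ is Noetherian. Two filtrations with this property differ by a bounded shift [19]: there is an integer $c\geq 0$ such that $N_j\subset\tilde N_{j+c}$ and $\tilde N_j\subset N_{j+c}$ for all $j$. The operator $\Box=g^{pq}\partial_p\partial_q$ maps $\tilde N_j$ into $\tilde N_{j+1}$. With $m=2c+1$ we obtain

$$\Box^mN_j\subset\tilde N_{j+c+m}\subset N_{j+2m-1}.\tag{19}$$

Thus $Q^m$, as well as $\mu$, annihilates $\bigoplus_j N_j/N_{j-1}$. The latter is then a finitely generated graded module over $\mathbb K[\zeta]/(Q^m,\mu)$, a ring of dimension two because $Q$ and $\mu$ are coprime. By Hilbert's theorem its component of degree $j$ has dimension $O(j)$, and so

$$\dim_{\mathbb K}N_j=O(j^2).\tag{20}$$

Consider the components of the metric, of the Riemann tensor and of its covariant derivatives up to order $r$. Their linearizations span a space $V\subset D^{10}_{r+2}$. For each such component $f$, the operator $f'G$ is the corresponding component of a Lie derivative, which contains only $v^a$ and $v^a{}_{,b}$. Hence $VG$ has dimension at most twenty, and $V\cap\mathcal N$ has codimension at most twenty in $V$. The image of $V\cap\mathcal N$ in $M$ lies in $N_{r+2}$.

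It follows that at most $20+\dim_{\mathbb K}N_{r+2}$ of these components are algebraically independent on $\mathcal X_{\mathfrak p}$. The list $w_r$ is a polynomial function of them and of the sixteen components of a frame. Since there are finitely many primes $\mathfrak p$, and they do not depend on $r$, eq. (20) gives (5).

For the lower bound, take the vacuum plane-fronted waves

$$ds^2=2\,du\,dv-dz\,d\bar z+{\rm Re}\left[z^2p(u,z)\right]du^2,\tag{21}$$

where $p$ is a complex polynomial of degree at most $r$. The determinant is constant, and every $A_k$ is a multiple of the square of one null vector. By (7) the chart is canonical. If two polynomials first differ in degree $j$, the $j$-th derivatives of the Riemann tensor differ at the origin. The $(r+1)(r+2)$ real coefficients of $p$ are therefore mapped injectively and polynomially into $\mathcal C_r$. This completes the proof of (A).

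It remains to deduce (B). The connected Lorentz group is semisimple and six-dimensional, so it has at least $d_r-6$ algebraically independent polynomial invariants on $\mathbb R^{d_r}$ [20]. For large $r$, eqs. (4) and (5) give $d_r-6>\dim\mathcal C_r$. These invariants then obey a non-trivial polynomial relation on $\mathcal C_r$, and its left-hand side is the required curvature invariant.

Next, let $w_m$ be prescribed, and take $r$ so large that $d_r-d_m>\dim\mathcal C_r$. We can complete $w_m$ to a point $w_r\notin\mathcal C_r$ and realize this point by an analytic Einstein metric on a small ball. Choose a polynomial that vanishes on $\mathcal C_r$ but not at $w_r$. Evaluated in an analytic orthonormal frame, it gives an analytic function that is non-zero at the centre of the ball, hence on a dense subset. No open subset can then carry a canonical chart, and (B) is proved.

To conclude, the vanishing of Einstein's pseudo-tensor on an open set is a restriction on the curvature, and not merely a coordinate condition. The vacuum fields that allow it form a family whose growth is quadratic, like that of the plane-fronted waves, whereas the growth for all vacuum fields is cubic. For a generic field the premise ${\bf t}^i{}_k=0$ of ref. [1] fails for every flat background, and the canonical frame of ref. [8] exists on no open set. The proof does not compute the constant $C$ or the invariant in (B), so it does not decide the question for an individual exact solution, and it does not cover the other pseudo-tensors.

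&nbsp;
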